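\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Explicit Hitting Sets of Almost Polynomial Size for Polytopes in Gaussian Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit set of $n^{O(1)}(m/\epsilon)^{O((\log\log(m/\epsilon))^4)}$ points in $\R^n$ that meets every intersection of $m$ halfspaces of Gaussian measure at least $\epsilon$. When $\log m\leq\sqrt n$, the corresponding seed length is optimal up to doubly logarithmic factors in all three parameters. The same method gives hitting sets with polylogarithmic seed length for arbitrary spectrahedra.
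\end{abstract}

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^n$. A set $H\subset\R^n$ is an \emph{$\epsilon$-hitting set} (or $\epsilon$-net) for a class of subsets of $\R^n$ if it meets every member $K$ of the class with $\gamma(K)\geq\epsilon$. We call $H$ \emph{explicit with seed length $s$} if it is the image of a map $\{0,1\}^s\to\R^n$ whose values can be computed to $t$ bits in time polynomial in $n,s$ and $t$. Our main concern is the class of \emph{$m$-facet polytopes}, by which we mean intersections of at most $m$ closed halfspaces, bounded or not.

A random set of $\mathrm{poly}(nm/\epsilon)$ points hits this class \cite{HW}, and the problem is to match this explicitly. We do so up to doubly logarithmic factors, with seed length
$$
O\left(\log n+\log(m/\epsilon)(\log\log(m/\epsilon))^4\right).
$$
For fixed $\epsilon$ this improves to $O(\log n+\log m\log\log m)$. Seed length $\Omega(\log(nm/\epsilon))$ is necessary whenever $\log m\leq\sqrt n$. We obtain the same upper bounds for spherical polytopes. We also hit every spectrahedron defined by $m\times m$ matrices with seed length $\mathrm{polylog}(nm/\epsilon)$, with no assumption on the matrices.

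We do not reach exactly polynomial size. Our sets are also not pseudorandom generators: they find a point of $K$ but do not estimate $\gamma(K)$, and we make no claim about the Boolean cube.

\subsection{Previous Work}

Explicit nets of size polynomial in both the dimension and $\epsilon^{-1}$ are known for only a few geometric classes; see the discussion in \cite{HJ}. Linial, Luby, Saks and Zuckerman \cite{LLSZ} found them for axis-parallel boxes. Rabani and Shpilka \cite{RS} found them for a single halfspace on the cube, and for a single spherical cap when $\epsilon\geq e^{-O(\sqrt n)}$. Kothari and Meka \cite{KM} gave a nearly optimal pseudorandom generator for caps.

For general polytopes, the explicit hitting sets that we know of are the images of pseudorandom generators. Their seed lengths are listed below.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Paper & Seed length\\
\hline
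Gopalan, O'Donnell, Wu, Zuckerman \cite{GOWZ} & $O((m\log(m/\epsilon)+\log n)\log(m/\epsilon))$\\
Harsha, Klivans, Meka \cite{HKM} & $\mathrm{poly}(\log m,\epsilon^{-1})\log n$\\
O'Donnell, Servedio, Tan \cite{OST} (also on the cube) & $\mathrm{poly}(\log m,\epsilon^{-1})\log n$\\
Chattopadhyay, De, Servedio \cite{CDS} & $O(\log n)+\mathrm{poly}(\log m,\epsilon^{-1})$\\
\hline
\end{tabular}
\end{center}

Each of these is polynomial in $m$ or in $\epsilon^{-1}$, and none is nearly linear in $\log m$ even for fixed $\epsilon$. For spectrahedra, Arunachalam and Yao \cite{AY} gave a generator on the cube. It requires the defining matrices to be semidefinite, regular and of bounded width, and its seed length is polynomial in $\epsilon^{-1}$.

We use several known techniques. Sums of moment-matching vectors with geometrically decreasing weights were used by Kane \cite{Kane} to fool polynomial threshold functions. We use sums of this form, and also his method of building the summands from Gauss quadrature and limited independence. A preliminary Johnson--Lindenstrauss map appears in \cite{CDS}. Reweighting by a power of a linear form is a familiar device in sum-of-squares algorithms; see for example \cite{BKS}. Our geometric lemmas adapt arguments of Milman and Pajor \cite{MP} and of Pisier \cite{Pisier}, and our lower bound follows Matou\v{s}ek \cite{Mat}.

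\subsection{Outline of Paper}

Section \ref{BackSec} collects standard facts and constructs a small set that supports a \emph{design}, that is, a distribution with the low-order moments of a Gaussian.

Let $D$ be about $2\log(1/\epsilon)$. In Section \ref{StructSec} we show that a convex set of measure $\epsilon$ contains a symmetric convex set about its barycenter $b$ that is narrow in only $O(D)$ directions. Orthogonally to a subspace $E_0$ of that dimension, a Gaussian fits inside it after being scaled down by $O(\log D)$. So we need a point whose component in $E_0$ is very close to $b$, and whose remaining component behaves like a small Gaussian. Convexity lets us give up constant or logarithmic factors in the scale of that Gaussian, which a pseudorandom generator cannot do.

In Section \ref{SteerSec} we show that one design contains approximations to such points for every choice of $E_0$. Reweighting a design by an even power of a linear form moves it a prescribed distance in one direction and leaves its moments in the orthogonal directions unchanged. This reduces the error in $E_0$ by a constant factor or better (Proposition \ref{SteerProp}).

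In Section \ref{HitSec} we repeat this step, arriving at points of the form
$$
\frac13\sum_{i=1}^{\ell}q^iy_i+z.
$$
Here the $y_i$ come from a design, and $z$ is a sparse vector that corrects the very narrow directions. This already handles spectrahedra (Theorem \ref{SpecThm}). For polytopes we first reduce the dimension to $\mathrm{polylog}(m/\epsilon)$, which gives Theorem \ref{MainThm}. Section \ref{LowSec} contains the lower bound.

\section{Background}\label{BackSec}

\subsection{Notation}

Logarithms are to base $2$ unless written $\ln$, and $C$ denotes an absolute constant that may change between occurrences. We write $|x|$ for the Euclidean norm, $P_E$ for orthogonal projection onto $E$, and $G$ for a standard Gaussian vector of the appropriate dimension. For a nonempty compact set $T\subset\R^r$ we define the seminorm
$$
\|x\|_T=\max_{a\in T}|\ip{a}{x}|.
$$
Throughout, $0<\epsilon\leq 1/2$ and
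$$
D=\lceil 2\log(1/\epsilon)\rceil\geq 2.
$$

\subsection{Gaussian Inequalities}

We use Pr\'ekopa's theorem \cite{Prekopa} that marginals of log-concave functions are log-concave, together with the following standard facts (see \cite{LT,Tal}).

\begin{lem}\label{StandardLem}
\begin{enumerate}
\item If $f$ is $1$-Lipschitz, then $\mathrm{Var}f(G)\leq1$ and $\Pr(f(G)\leq\E f(G)-t)\leq e^{-t^2/2}$ for $t\geq0$.
\item For any seminorm and $p\geq1$, we have $(\E\|G\|^p)^{1/p}\leq C\sqrt p\,\E\|G\|$.
\item (Sudakov--Fernique) If two finite families of vectors satisfy $|v_i'-v_j'|\leq c|v_i-v_j|$ for all $i,j$, then $\E\max_i\ip{v_i'}{G}\leq c\,\E\max_i\ip{v_i}{G}$.
\end{enumerate}
\end{lem}

\begin{lem}[Talagrand's majorizing measure theorem \cite{Tal}]\label{TalLem}
Every finite set $V\subset\R^r$ has subsets $V_0,V_1,\ldots$ with $|V_0|=1$ and $|V_j|\leq2^{2^j}$ such that for all $v\in V$,
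$$
\sum_{j\geq0}2^{j/2}\dist(v,V_j)\leq C\,\E\max_{u\in V}\ip{u}{G}.
$$
\end{lem}

For $|\rho|\leq1$ let $U_\rho f(x)=\E f(\rho x+\sqrt{1-\rho^2}G)$. This operator multiplies the degree-$j$ part of the Hermite expansion of $f$ by $\rho^j$. We apply it coordinatewise to vector-valued functions.

\subsection{Dimension Reduction and Designs}

\begin{lem}[Kane, Meka and Nelson \cite{KMN}]\label{JLLem}
For $0<\eta,\beta<1/2$ there is an explicit family of linear maps $\Pi:\R^n\to\R^r$, with $r=O(\eta^{-2}\log\beta^{-1})$ and seed length $O(\log n+\log\beta^{-1}\cdot\log(\eta^{-1}\log\beta^{-1}))$, such that for each $v\in\R^n$, all but a $\beta$ fraction of the seeds give
$$
\left||\Pi v|^2-|v|^2\right|\leq\eta|v|^2.
$$
\end{lem}

\begin{defn}
A \emph{$k$-design} on a Euclidean space is a random vector $Y$ with $\E f(Y)=\E f(G)$ for every polynomial $f$ of degree at most $k$.
\end{defn}

We will reweight designs by large factors, so we need them to be exact. On the other hand, only the support needs to be explicit, and the probabilities may be arbitrary.

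\begin{lem}\label{DesignLem}
For all $r\geq1$ and $k\geq2$ there is an explicit set $\mathcal Y_{r,k}\subset\R^r$ with seed length $O(k\log(rk))$ that is closed under negation and contains the support of a $k$-design.
\end{lem}
\begin{proof}
Let $\mu$ be the Gauss--Hermite quadrature measure with $k$ nodes. It is a probability measure with the same first $k$ moments as a standard Gaussian. Any vector with $k$-wise independent coordinates of law $\mu$ is therefore a $k$-design.

Let $Q$ be the least power of two that is at least $8k^2r$, and put $\theta=4k^2/Q\leq1/(2r)$. Choose a node of weight at least $1/(2k)$. Round every other weight down, by at most $2/Q$, to a nonnegative multiple of $1/Q$, and give the excess to the chosen node. The resulting measure $\mu'$ satisfies $\mu'\leq(1+\theta)\mu$. Hence $\mu=(1-\theta)\mu'+\theta\mu''$ for some probability measure $\mu''$ on the nodes.

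We take three independent random objects. The first is a vector $Y'$ with $k$-wise independent coordinates of law $\mu'$. It is obtained by evaluating a random polynomial of degree less than $k$ over $\mathbb F_Q$ at $r$ points and mapping field elements to nodes. The second is a vector $Y''$ with independent coordinates of law $\mu''$. The third is a set $I\subset\{1,\ldots,r\}$ of size at most $k$, with
$$
\Pr(I=A)=\theta^{|A|}\sum_{i=0}^{k-|A|}\binom{r-|A|}{i}(-\theta)^i.
$$
These numbers are nonnegative, since the terms alternate in sign and decrease in size. By M\"obius inversion, $\Pr(I\supseteq B)=\theta^{|B|}$ whenever $|B|\leq k$. So the numbers sum to $1$, and the events $l\in I$ are $k$-wise independent, each of probability $\theta$.

Set $Y_l=Y_l''$ for $l\in I$ and $Y_l=Y_l'$ otherwise. Then $Y$ has $k$-wise independent coordinates of law $\mu$. Let $\mathcal Y_{r,k}$ consist of all vectors obtained from a value of $Y'$ by overwriting at most $k$ coordinates with nodes, together with their negatives. Such a vector is specified by $O(k\log(rk))$ bits, and the nodes and weights of $\mu$ can be approximated in polynomial time.
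\end{proof}

\section{Convex Sets of Large Measure}\label{StructSec}

We begin by passing to a symmetric set. The argument is a Gaussian version of one in \cite{MP}.

\begin{lem}\label{CenterLem}
Let $K\subset\R^n$ be closed and convex with $\gamma(K)\geq\epsilon$. Let $b=\E[G\mid G\in K]$ and
$$
S=\{x: b+x/\sqrt2\in K\text{ and }b-x/\sqrt2\in K\}.
$$
Then $|b|^2\leq D$ and $\gamma(S)\geq2^{-D}$.
\end{lem}
\begin{proof}
Let $X,X'$ be independent Gaussians conditioned to lie in $K$. By Jensen's inequality,
$$
e^{|b|^2}\leq\E e^{\ip{b}{X}}\leq\epsilon^{-1}e^{|b|^2/2},
$$
so $|b|^2\leq2\ln(1/\epsilon)\leq D$.

Let $\psi(z)$ be the probability that both of $z\pm G/\sqrt2$ lie in $K$. By Pr\'ekopa's theorem $\psi$ is log-concave. The half-sum and half-difference of two independent standard Gaussians are independent copies of $G/\sqrt2$. Hence $Z=(X+X')/2$ has density $\psi/\gamma(K)^2$ with respect to the law of $G/\sqrt2$. Relative entropy is nonnegative, so $\E\ln\psi(Z)\geq2\ln\gamma(K)$. Since $\E Z=b$, concavity of $\ln\psi$ gives $\gamma(S)=\psi(b)\geq\epsilon^2\geq2^{-D}$.
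\end{proof}

The set $S$ is closed, convex and symmetric, and has positive measure. It is therefore the unit ball of $\|\cdot\|_T$ for some compact $T$, and
\begin{equation}\label{InKEq}
\|y-b\|_T\leq1/\sqrt2\quad\Longrightarrow\quad y\in K.
\end{equation}
The next definition records where this unit ball is narrow.

\begin{defn}
Let $T\subset\R^r$ be compact, $b\in\R^r$ and $c\geq1$. A \emph{$c$-frame} for $(T,b)$ is a chain of subspaces $E_0\supseteq E_1\supseteq E_2\supseteq\cdots$ such that
\begin{itemize}
\item $b\in E_0$ and $|b|\leq c\sqrt D$;
\item $1\leq\dim E_0\leq10D$ and $\sum_{t\geq1}\dim E_t\leq D$;
\item $\dist(a,E_t)\leq c\,2^t$ for all $a\in T$ and $t\geq1$;
\item $\E\|P_{E_0^\perp}G\|_T\leq8c\lceil\log D\rceil$.
\end{itemize}
\end{defn}

The second condition forces $E_t=0$ for $t>D$. In particular $\|x\|_T\leq c\,2^{D+1}|x|$ for all $x$.

\begin{thm}\label{FrameThm}
If $\Pr(\|G\|_T\leq1)\geq2^{-D}$ and $|b|^2\leq D$, then $(T,b)$ has a $1$-frame.
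\end{thm}
\begin{proof}
We first construct $E_t$ for $t\geq1$. Choose $a_1,a_2,\ldots\in T$ greedily, with $a_j$ at the largest possible distance $g_j$ from the span of its predecessors. Stop as soon as this largest distance is at most $2$. The $g_j$ are nonincreasing.

Conditioned on the earlier inner products, $\ip{a_j}{G}$ is Gaussian with standard deviation $g_j$, and so lies in $[-1,1]$ with probability at most $1/g_j$. Therefore $\sum_j\log g_j\leq D$. Let $E_t$ be the span of the $a_j$ with $g_j>2^t$. Then $\dist(a,E_t)\leq2^t$ for all $a\in T$, and $\sum_{t\geq1}\dim E_t\leq\sum_j\log g_j\leq D$.

To construct $E_0$, let $F=E_1^\perp$ and $G_F=P_FG$. For $x\in F$ we have $\|x\|_T\leq2|x|$. The function $v\mapsto\Pr(\|G_F+v\|_T\leq1)$ on $E_1$ is even and log-concave, so it is largest at $0$. Thus $\Pr(\|G_F\|_T\leq1)\geq2^{-D}$.

For $x\in F$, let $s(x)$ be the nearest point to $x$ in $\{y\in F:\|y\|_T\leq1\}$, and let $z(x)=x-s(x)$. The function $|z|$ is $1$-Lipschitz and vanishes with probability at least $2^{-D}$. By Lemma \ref{StandardLem},
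$$
\E|z(G_F)|^2\leq2D\ln2+1\leq2D.
$$
The degree-one part of the Hermite expansion of $z$ is a linear map $\Lambda:F\to F$, and its Hilbert--Schmidt norm satisfies $\|\Lambda\|_{HS}^2\leq2D$.

We now isolate the linear part of $s$, as in the proof of Pisier's $K$-convexity bound \cite{Pisier}. Let $h=\lceil\log D\rceil$. Bernstein's inequality gives $|f'(0)|\leq2h\max_{[-1/2,1/2]}|f|$ for polynomials $f$ of degree at most $h$. By the Hahn--Banach theorem, there is a signed measure $\nu$ on $[-1/2,1/2]$ of total variation at most $2h$ with $\int f\,d\nu=f'(0)$ for all such $f$.

Put $U=\int U_\rho\,d\nu(\rho)$, acting on functions on $F$. This operator fixes degree one and kills all other degrees up to $h$. It multiplies each higher degree by a number of size at most $h2^{-h}\leq h/D$. Applying $U$ to the identity $x=s(x)+z(x)$ gives
$$
x-\Lambda x=Us(x)+e(x),\qquad\text{where }\E|e(G_F)|^2\leq(h/D)^2\cdot2D\leq h^2.
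$$
Since $\|s(x)\|_T\leq1$ everywhere, $\|Us(x)\|_T\leq2h$ everywhere. Writing $A=I-\Lambda$ on $F$, we conclude that
$$
\E\|AG_F\|_T\leq2h+2\,\E|e(G_F)|\leq4h.
$$

Let $W\subset F$ be spanned by the eigenvectors of $AA^\top$ with eigenvalue less than $1/4$. A unit vector $v\in W$ has $|A^\top v|<1/2$, and hence $|\Lambda^\top v|>1/2$. Summing over an orthonormal basis gives $\dim W\leq4\|\Lambda\|_{HS}^2\leq8D$.

Let $E_0$ be the sum of $E_1$, $W$ and a line through the origin containing $b$. Its dimension is at most $9D+1\leq10D$. The covariance of $2AG_F$ dominates $P_{E_0^\perp}$. So $2AG_F$ has the law of $P_{E_0^\perp}G$ plus an independent centered Gaussian, and Jensen's inequality gives $\E\|P_{E_0^\perp}G\|_T\leq8h$.
\end{proof}

\section{Steering a Design}\label{SteerSec}

So far $K$ has been an arbitrary convex set. Its description enters only when we transfer the last condition on a frame from Gaussians to designs.

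\begin{defn}
A frame is \emph{$(p,\lambda)$-controlled} if every $p$-design $Z$ on $E_0^\perp$ satisfies $\Pr(\|Z\|_T>\lambda)\leq1/4$.
\end{defn}

\begin{lem}\label{ControlLem}
Let $p=4\lceil\log(m+1)\rceil$, and consider a $2$-frame for $(T,b)$.
\begin{enumerate}
\item If $T$ has at most $m$ elements, the frame is $(p,C\log D)$-controlled.
\item If $\|x\|_T=\|B(x)\|_{op}$ for a linear map $B$ into the symmetric matrices of size at most $m$, the frame is $(p,C\sqrt p\log D)$-controlled.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w=16\lceil\log D\rceil$, and let $Z$ be a $p$-design on $E_0^\perp$.

For the first claim, apply Lemma \ref{TalLem} to $V=P_{E_0^\perp}T\cup\{0\}$, for which $\E\max_{v\in V}\ip{v}{G}\leq w$. Let $J$ be the least positive integer with $2^{2^J}\geq m+1$. Then $2^{J+1}\leq p$, and we may take $V_J=V$.

Fix $1\leq j\leq J$ and put $h=2^{j+1}$. For any $u\in E_0^\perp$ we have $\E\ip{u}{Z}^h\leq h^{h/2}|u|^h$, and so
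$$
\Pr\left(|\ip{u}{Z}|>8\sqrt h\,|u|\right)\leq8^{-h}.
$$
The set $V_j-V_{j-1}$ has at most $2^h$ elements, and $\sum_{j\geq1}4^{-2^{j+1}}<1/4$. So with probability at least $3/4$, none of these events occurs for any $j$ and any $u\in V_j-V_{j-1}$.

Suppose this is the case. Let $v\in V$, and let $v_j$ be a nearest point to $v$ in $V_j$. Then
$$
|\ip{v-v_0}{Z}|\leq\sum_{j=1}^J8\cdot2^{(j+1)/2}\left(|v-v_j|+|v-v_{j-1}|\right)\leq Cw.
$$
The point $v_0$ does not depend on $v$, and $0\in V$. It follows that $\|Z\|_T\leq Cw$.

For the second claim, $p$ is even and $\tr B(x)^p$ is a polynomial of degree $p$. By Lemma \ref{StandardLem},
$$
\E\|Z\|_T^p\leq\E\,\tr B(Z)^p=\E\,\tr B(P_{E_0^\perp}G)^p\leq m\,(C\sqrt p\,w)^p.
$$
Since $m^{1/p}\leq2$, Markov's inequality gives the claim.
\end{proof}

The following proposition is the basic step of the construction. The set $\mathcal Y_{r,\kappa+p}$ in it is fixed in advance, and only the reweighting depends on the frame.

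\begin{prop}\label{SteerProp}
Let $p\geq4$ and $\kappa\geq1$ be integers, and consider a $(p,\lambda)$-controlled frame in $\R^r$. For every $u\in E_0$ with $|u|^2\leq\kappa$ there is a $y\in\mathcal Y_{r,\kappa+p}$ such that
$$
|P_{E_0}y-u|\leq6\sqrt D\qquad\text{and}\qquad\|P_{E_0^\perp}y\|_T\leq\lambda.
$$
\end{prop}
\begin{proof}
Write $u=|u|e$ with $e$ a unit vector in $E_0$, and let $j=\lfloor|u|^2/2\rfloor$. Let $Y$ be a $(\kappa+p)$-design supported in $\mathcal Y_{r,\kappa+p}$, and let $x=\ip{e}{Y}$. Reweight the law of $Y$ by the density $x^{2j}/\E x^{2j}$, and write $\tilde\E$ for the new expectation.

Since $2j\leq\kappa$, the new moments of order at most $p$ are those of a Gaussian reweighted in the same way. For a Gaussian, this reweighting does not affect the component orthogonal to $e$. So under the new law, the projection of $Y$ to $e^\perp$ is a $p$-design, while
$$
\tilde\E x^2=2j+1,\qquad\tilde\E x^4=(2j+1)(2j+3).
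$$
Put $\tau=\sqrt{2j+1}$. Then $\tilde\E(|x|-\tau)^2\leq\tau^{-2}\,\tilde\E(x^2-\tau^2)^2=2$. Also $|\tau-|u||\leq1$, and so $\tilde\E(|x|-|u|)^2\leq(1+\sqrt2)^2<6$. Hence
$$
R:=(|x|-|u|)^2+|P_{E_0\cap e^\perp}Y|^2
$$
satisfies $\tilde\E R\leq6+(10D-1)\leq13D$.

Under the new law, $R>36D$ has probability at most $13/36$, and $\|P_{E_0^\perp}Y\|_T>\lambda$ has probability at most $1/4$. So some point $y$ of the support avoids both events. Replacing $y$ by $-y$ if necessary, we may assume that $\ip{e}{y}\geq0$. Then $|P_{E_0}y-u|^2=R\leq36D$.
\end{proof}

\section{The Hitting Set}\label{HitSec}

Iterating Proposition \ref{SteerProp} makes the error in $E_0$ polynomially small in a logarithmic number of steps. This is not enough, because the unit ball of $\|\cdot\|_T$ may have width about $2^{-D}$ in some directions. Few directions are so narrow, and we deal with them separately. Let
$$
\delta=\frac1{300Dr},
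$$
and let $\mathcal Z_r$ be the set of all sums of $D$ vectors of the form $a2^{-t}(\delta/r)e_l$. Here $e_l$ is a coordinate vector of $\R^r$, and $a,t$ are integers with $|a|\leq2r^2$ and $1\leq t\leq D$. This set is explicit with seed length $O(D\log(rD))$.

\begin{prop}\label{SparseProp}
Suppose that $(T,b)$ has a $2$-frame in $\R^r$. For every $u\in\R^r$ with $|u|\leq\delta$ there is a $z\in\mathcal Z_r$ with $\|u-z\|_T\leq1/8$.
\end{prop}
\begin{proof}
Let $Q_0=I$ and $Q_t=P_{E_t}$ for $t\geq1$, so that $Q_{D+1}=0$. For $a\in T$ we have $|(Q_t-Q_{t+1})a|\leq\dist(a,E_{t+1})\leq2^{t+2}$. Writing $x=\sum_{t=0}^D(Q_t-Q_{t+1})x$ gives
\begin{equation}\label{ScaleEq}
\|x\|_T\leq\sum_{t=0}^D2^{t+2}|Q_tx|.
\end{equation}

Let $\delta_t=2^{1-t}\delta$ and $x_1=u$. For $t=1,\ldots,D$ we construct a vector $z_t$ and set $x_{t+1}=x_t-z_t$, maintaining the bound $|Q_tx_t|\leq\delta_t$.

Consider the linear program that minimizes the $\ell_1$ norm of $v$ subject to $Q_tv=Q_tx_t$. It has $\dim E_t$ independent equality constraints, so it has an optimal solution with at most $\dim E_t$ nonzero coordinates. The vector $Q_tx_t$ is feasible, so this solution has $\ell_1$ norm at most $\sqrt r\,\delta_t$. Let $z_t$ be obtained by rounding its coordinates toward zero to multiples of $\delta_t/(2r)=2^{-t}\delta/r$. Then
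$$
|z_t|\leq\sqrt r\,\delta_t,\qquad|Q_{t+1}x_{t+1}|\leq|Q_tx_{t+1}|\leq\delta_t/2=\delta_{t+1}.
$$

Since $\sum_{t\geq1}\dim E_t\leq D$, the vector $z=\sum_tz_t$ lies in $\mathcal Z_r$. For $t\geq1$ we have $u-z=x_t-\sum_{i\geq t}z_i$, and so $|Q_t(u-z)|\leq3\sqrt r\,\delta_t$. The same bound holds for $t=0$. By \eqref{ScaleEq},
$$
\|u-z\|_T\leq24(D+1)\sqrt r\,\delta\leq1/8.\qedhere
$$
\end{proof}

Combining the last two propositions gives a single set that works for every controlled frame.

\begin{prop}\label{GeneralProp}
Let $p\geq4$ be an integer, $\lambda\geq1$ and $\kappa=\lceil1024D\lambda^2\rceil+p$. There is an explicit set $H\subset\R^r$, depending only on $r,D,p,\lambda$, with seed length
$$
O\left(\frac{\kappa\log^2(r\kappa)}{\log(\kappa/D)}\right)
$$
and the following property. Whenever $(T,b)$ has a $(p,\lambda)$-controlled $2$-frame, some $y\in H$ satisfies $\|y-b\|_T\leq1/4$.
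\end{prop}
\begin{proof}
Let $q=6\sqrt{D/\kappa}$, so that $q\leq q\lambda\leq3/16$. Let $\ell$ be the least integer with $2q^\ell\sqrt D\leq\delta$. Then $\ell=O(\log(r\kappa)/\log(\kappa/D))$. Define
$$
H=\left\{\frac13\sum_{i=1}^\ell q^iy_i+z\ :\ y_1,\ldots,y_\ell\in\mathcal Y_{r,\kappa+p},\ z\in\mathcal Z_r\right\}.
$$
The seed length follows from Lemma \ref{DesignLem}.

Starting from $u_0=b$, we choose the $y_i$ in turn so that the vectors
$$
u_i=u_{i-1}-\tfrac13q^iP_{E_0}y_i\in E_0
$$
satisfy $|u_i|\leq2q^i\sqrt D$. This holds for $i=0$. If it holds for $i-1$, then $|3q^{-i}u_{i-1}|\leq6\sqrt D/q=\sqrt\kappa$. Proposition \ref{SteerProp}, applied to $3q^{-i}u_{i-1}$, gives a $y_i$ with $|u_i|\leq\frac13q^i\cdot6\sqrt D$ and $\|P_{E_0^\perp}y_i\|_T\leq\lambda$.

Since $|u_\ell|\leq\delta$, Proposition \ref{SparseProp} gives $z\in\mathcal Z_r$ with $\|z-u_\ell\|_T\leq1/8$. The corresponding point $y\in H$ satisfies
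$$
y-b=\frac13\sum_{i=1}^\ell q^iP_{E_0^\perp}y_i+(z-u_\ell).
$$
Therefore
$$
\|y-b\|_T\leq\frac{\lambda q}{3(1-q)}+\frac18\leq\frac1{13}+\frac18\leq\frac14.\qedhere
$$
\end{proof}

We first apply this with $r=n$. A \emph{spectrahedron of size $m$} is a set $\{x:A_0+\sum_ix_iA_i\succeq0\}$, where the $A_i$ are real symmetric $m\times m$ matrices. For instance, an intersection of $N$ ellipsoids is a spectrahedron of size $N(n+1)$.

\begin{thm}\label{SpecThm}
Let $k=D\log^2D\cdot\log(m+1)$. There is an explicit $\epsilon$-hitting set for spectrahedra of size $m$ in $\R^n$ with seed length $O(k\log^2(nk))$.
\end{thm}
\begin{proof}
Let $K$ be such a spectrahedron with $\gamma(K)\geq\epsilon$, and take $b,S,T$ as in Section \ref{StructSec}. Put $L(x)=\sum_ix_iA_i/\sqrt2$ and $A=A_0+\sum_ib_iA_i$, which is positive semidefinite. Then
$$
S=\{x:-A\preceq L(x)\preceq A\}.
$$
If $Av=0$ and $x\in S$, then both $v^\top(A\pm L(x))v$ are nonnegative and they sum to zero. This forces $L(x)v=0$. Since $S$ has interior, $L(x)v=0$ for every $x$. We may therefore restrict all matrices to the range of $A$, and then $\|x\|_T=\|A^{-1/2}L(x)A^{-1/2}\|_{op}$.

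By Lemma \ref{CenterLem} and Theorem \ref{FrameThm}, $(T,b)$ has a $1$-frame. By Lemma \ref{ControlLem}, it is $(p,\lambda)$-controlled with $p=O(\log(m+1))$ and $\lambda=C\sqrt p\log D$. Proposition \ref{GeneralProp}, with $\kappa=O(k)$, and \eqref{InKEq} give the result.
\end{proof}

For polytopes we can do better, because frames for finite sets survive dimension reduction.

\begin{prop}\label{ReduceProp}
There is an explicit family of linear maps $\Pi:\R^n\to\R^r$, with $r=O(D^2\log(mD))$ and seed length $O(\log n+\log(mD)\log(D\log(mD)))$, that has the following property. Suppose that $T\subset\R^n$ has at most $m$ elements and that $(T,b)$ has a $1$-frame. Then there are a map $\Pi$ in the family and a point $b'\in\R^r$ such that $(\Pi T,b')$ has a $2$-frame and $\|\Pi^\top b'-b\|_T\leq1/4$.
\end{prop}
\begin{proof}
Let $\eta=1/(100D)$. Fix an orthonormal basis $(f_i)$ of $E_0$. For $a\in T$ write $a^\perp=P_{E_0^\perp}a$, so that $|a^\perp|\leq\dist(a,E_1)\leq2$. Consider the vectors
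$$
a^\perp\pm\tilde a^\perp,\qquad a-P_{E_t}a,\qquad f_i\pm f_j,\qquad f_i\pm a^\perp/|a^\perp|,
$$
where $a,\tilde a\in T$ and $1\leq t\leq D+1$, omitting the last kind when $a^\perp=0$. There are at most $C(mD)^2$ of them. By Lemma \ref{JLLem} with $\beta=1/(C(mD)^2)$ for a larger constant $C$, some $\Pi$ in the family preserves all of their squared lengths to within a factor $1\pm\eta$. By polarization,
$$
|\ip{\Pi f_i}{\Pi f_j}-\ip{f_i}{f_j}|\leq\eta,\qquad|\ip{\Pi f_i}{\Pi a^\perp}|\leq2\eta.
$$

Let $\Gamma$ be the operator $P_{E_0}\Pi^\top\Pi$ on $E_0$. Then $\|\Gamma-I\|_{op}\leq10D\eta=1/10$. Put $b'=\Pi\Gamma^{-1}b$. We have $|b'|^2=\ip{b}{\Gamma^{-1}b}\leq2D$ and $P_{E_0}\Pi^\top b'=b$. So for $a\in T$,
$$
|\ip{a}{\Pi^\top b'-b}|=|\ip{\Pi a^\perp}{\Pi\Gamma^{-1}b}|\leq2\eta\sqrt{10D}\,|\Gamma^{-1}b|\leq4\sqrt{10}\,\eta D\leq1/4.
$$

It remains to check that the subspaces $E_t'=\Pi E_t$ form a $2$-frame for $(\Pi T,b')$. They have the same dimensions as the $E_t$, because $\Gamma$ is invertible, and $b'\in E_0'$. For $1\leq t\leq D+1$,
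$$
\dist(\Pi a,E_t')\leq|\Pi(a-P_{E_t}a)|\leq2\cdot2^t.
$$
The case $t=D+1$ implies this bound for all larger $t$. Finally, the projection of $\Pi a$ to $(E_0')^\perp$ equals that of $\Pi a^\perp$. The distances among these projections and their negatives are at most twice the corresponding distances among the vectors $\pm a^\perp$. The last condition on a $2$-frame now follows from the Sudakov--Fernique inequality.
\end{proof}

Our main theorem follows.

\begin{thm}\label{MainThm}
Let $D=\lceil2\log(1/\epsilon)\rceil$ and $k=\log(m+1)+D\log^2D$. There is an explicit $\epsilon$-hitting set for $m$-facet polytopes in $\R^n$ with seed length
$$
O\left(\log n+\frac{k\log^2k}{\log(2k/D)}\right).
$$
In particular, the seed length is $O(\log n+L\log^4L)$ with $L=\log(2m/\epsilon)$, and it is $O(\log n+\log m\log\log m)$ for fixed $\epsilon$ and $m\geq4$.
\end{thm}
\begin{proof}
Take the family of maps $\Pi:\R^n\to\R^r$ from Proposition \ref{ReduceProp}. It has $r=O(k^3)$ and seed length $O(\log n+k\log k)$. Let $H\subset\R^r$ be the set from Proposition \ref{GeneralProp}, with $p=4\lceil\log(m+1)\rceil$ and with $\lambda=C\log D$ as in the first part of Lemma \ref{ControlLem}. Then $\kappa=\Theta(k)$. Our hitting set consists of all points $\Pi^\top\xi$ with $\Pi$ in the family and $\xi\in H$. It has the stated seed length.

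Let $K=\{x:\ip{v_i}{x}\leq\theta_i\text{ for all }i\}$, where the $v_i$ are nonzero, and suppose that $\gamma(K)\geq\epsilon$. Take $b$ and $S$ from Lemma \ref{CenterLem}. Since $S$ has interior, $b$ is an interior point of $K$. Thus $S$ is the unit ball of $\|\cdot\|_T$, where $T$ consists of the at most $m$ vectors
$$
\frac{v_i}{\sqrt2\,(\theta_i-\ip{v_i}{b})}.
$$

By Theorem \ref{FrameThm}, $(T,b)$ has a $1$-frame. Choose $\Pi$ and $b'$ by Proposition \ref{ReduceProp}. The $2$-frame for $(\Pi T,b')$ is $(p,\lambda)$-controlled by Lemma \ref{ControlLem}. So some $\xi\in H$ has $\|\xi-b'\|_{\Pi T}\leq1/4$, and
$$
\|\Pi^\top\xi-b\|_T\leq\|\xi-b'\|_{\Pi T}+\|\Pi^\top b'-b\|_T\leq1/2.
$$
By \eqref{InKEq}, $\Pi^\top\xi\in K$.
\end{proof}

In both theorems the point found has $\|y-b\|_T\leq1/2$, and $\|x\|_T\leq2^{D+1}|x|$ for all $x$. Hence every point within distance $2^{-D-4}$ of $y$ also lies in $K$. The hitting sets may therefore be rounded to rational points with $O(\log(n/\epsilon))$ bits after the binary point.

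\begin{cor}
There is an explicit subset of the unit sphere in $\R^n$, with seed length $O(\log n+L\log^4L)$ for $L=\log(2m/\epsilon)$, that meets every intersection of $m$ closed hemispheres of normalized measure at least $\epsilon$.
\end{cor}
\begin{proof}
The cone over such an intersection is an $m$-facet polytope of Gaussian measure at least $\epsilon$. Replace one of its constraints $\ip{v}{x}\geq0$, where $|v|=1$, by $\ip{v}{x}\geq\epsilon$. This removes measure at most $\epsilon/2$, and leaves only points of norm at least $\epsilon$. Apply Theorem \ref{MainThm} with $\epsilon/2$, round the points to rationals as above, and normalize the nonzero ones.
\end{proof}

\section{A Lower Bound}\label{LowSec}

The following bound holds for all hitting sets, explicit or not. Its last part is the argument of Matou\v{s}ek \cite{Mat} for weak $\epsilon$-nets, with the facets counted.

\begin{prop}
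Let $m\geq2$ and $\epsilon\leq1/10$. Every $\epsilon$-hitting set $H$ for $m$-facet polytopes in $\R^n$ satisfies
$$
|H|\geq\max\left(n,\ \frac1{2\epsilon},\ \min\left(m,\frac{e^{\sqrt n/2}}{10}\right)\right).
$$
In particular, the seed length must be $\Omega(\log(nm/\epsilon))$ when $\log m\leq\sqrt n$.
\end{prop}
\begin{proof}
Let $N=|H|$. If $N\leq n$, then $H$ lies in an affine hyperplane, and one of its two open sides contains a closed halfspace of measure $1/10$. There are also at least $1/(2\epsilon)$ disjoint closed slabs of measure $\epsilon$. This proves the first two bounds.

Suppose that $N<m$ and $10N<e^{\sqrt n/2}$, and let $\rho^2=2\ln(10N)<\sqrt n$. For a uniformly random unit vector $u$ and a point $y$ with $|y|\leq\rho$, the standard bound on spherical caps gives
$$
\Pr(\ip{u}{y}\geq1)\leq e^{-n/(2\rho^2)}<1/N.
$$
So we may fix $u$ with $\ip{u}{y}<1$ for every $y\in H$ of norm at most $\rho$. The set
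$$
K=\{x:\ip{u}{x}\geq1\}\cap\bigcap_{y\in H,\ |y|>\rho}\{x:\ip{y}{x}\leq\rho|y|\}
$$
is an intersection of at most $m$ halfspaces, and it misses $H$. Its measure is at least $0.15-\frac N2e^{-\rho^2/2}=1/10$, which is a contradiction.
\end{proof}

\end{document}
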